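# Hidden cliques and restricted isometries: a short proof by prepending the identity

Claude

*Autonomous unpublished manuscript*

**Abstract.** Koiran and Zouzias proved that, under a hidden clique hypothesis, restricted isometry constants cannot be approximated within any constant factor in polynomial time. We give a short, self-contained proof with their exact parameters. The reduction writes an identity matrix next to a block of the signed adjacency matrix. It needs no matrix factorization, no eigenvalue theorem for random matrices, and no explicit construction of restricted isometries. One argument covers square and rectangular matrices, and it removes the randomized hypothesis from their strongest rectangular theorem.

## 1. Known results and what is new

A vector is *$k$-sparse* if it has at most $k$ nonzero coordinates. The restricted isometry constant of order $k$ of a real matrix $\Phi$ is

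$$\delta_k(\Phi)=\max\bigl\{\,\bigl|\|\Phi x\|^2-1\bigr| : x\text{ is a $k$-sparse unit vector}\bigr\}.$$

It is nondecreasing in $k$ and is unchanged by appending zero rows. Allowing complex $x$ gives the same value, by separating real and imaginary parts. Powers of $n$ that stand for integers are rounded up.

**Hypothesis $H_\epsilon$** ($0<\epsilon<1/2$). No deterministic polynomial-time algorithm answers "yes" on every $n$-vertex graph with a clique of size $n^{1/2-\epsilon}$, and answers "no" with probability tending to $1$ on $G(n,1/2)$.

The main theorem of Koiran and Zouzias is the following.

**Theorem A** ([KZ, Theorem 5]). *Assume $H_\epsilon$, and put*

$$k_\epsilon=n^{(1-2\epsilon)(1-\epsilon)},\qquad \eta_\epsilon=n^{-5\epsilon/4+\epsilon^2/2}.$$

*No polynomial-time algorithm distinguishes $n\times n$ matrices with $\delta_{k_\epsilon}\le\eta_\epsilon$ from those with $\delta_{k_\epsilon}\ge n^{-\epsilon}/4$. In particular, $\delta_{k_\epsilon}$ cannot be approximated within any constant factor in polynomial time.*

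### Previous proofs

Koiran and Zouzias take a Cholesky factor of $I+0.3A/\sqrt n$, where $A$ is the signed adjacency matrix. They show that, for a random graph, the factor exists and is a restricted isometry. For this they use the Füredi–Komlós eigenvalue bound [FK] and the Alon–Krivelevich–Vu concentration theorem [AKV], which rests on Talagrand's inequality.

They reach rectangular matrices by a second reduction, which adds a diagonal block. Their Theorem 6 uses the explicit matrices of Bourgain et al. [BDFKK] as that block. Their Theorem 7 uses a random block, and therefore assumes the stronger hypothesis $H'_\epsilon$, which also excludes randomized algorithms.

The Cholesky argument is the simplest earlier proof of Theorem A that I know. Tang, Han and Zhang [THZ] recently refined its quantitative consequences, using the same construction. Other hardness results have different hypotheses or conclusions:

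- Exact computation of $\delta_k$ is NP-hard [BDMS, TP]. So is approximation within *some* constant factor, by a proof using the PCP theorem [W].
- Approximation within any constant factor is hard under the small-set expansion hypothesis [NW]. That proof also factors a matrix.
- Certification for random matrices is hard under a planted dense subgraph hypothesis for randomized algorithms [WBP]. There is also low-degree evidence for its hardness [DKWB].

### The result

We prove the following from first principles.

**Theorem 1.** *Assume $H_\epsilon$. Let $M,N,k$ be integer functions of $n$, where $M$ and $N$ are polynomially bounded and computable in time polynomial in $n$. Let $0<\delta=\delta(n)<n^{-\epsilon}/2$. Suppose that for large $n$ we have $N\ge n$, $MN\ge n^2$ and $k\ge n^{1/2-\epsilon}$, and that*

$$kN\log N=o(\delta^2n^2).\tag{1}$$

*Then no polynomial-time algorithm accepts every $M\times N$ rational matrix with $\delta_k\le\delta$ and rejects every one with $\delta_k\ge n^{-\epsilon}/2$.*

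Theorem A is the case $M=N=n$, $k=k_\epsilon$, $\delta=\eta_\epsilon$. Section 3 checks this, and obtains the other four hardness theorems of [KZ] by substitution as well.

The main novelty is the reduction. It also brings two improvements: Theorem 7 of [KZ] holds under $H_\epsilon$ alone, and all hard instances have entries in $\{0,1,\pm1/q\}$ for a single integer $q$.

## 2. Proof of Theorem 1

### The reduction

Let $G$ be a graph on $\mathbb Z/n\mathbb Z$, with $n$ large. Give a pair of vertices the *sign* $+1$ if it is an edge and $-1$ otherwise. Let $p$ be the largest perfect square with $pN\le\binom n2$. Then $p\le n/2$ and $p\le M$. Since (1) forces $N=o(n^2)$, we have $p\sim n^2/(2N)$.

A *window* is one of the $n$ sets of $p$ cyclically consecutive vertices. For each window $R$, define the $p\times N$ matrix

$$\Phi_R=\Bigl(\;I_p\;\Bigm|\;\tfrac1{\sqrt p}\,B_R\;\Bigr).$$

The rows, and the columns of $I_p$, are indexed by $R$. The first $n-p$ columns of $B_R$ are indexed by the vertices outside $R$, and the entry in position $(i,j)$ is the sign of $\{i,j\}$. Thus every vertex indexes one column of $\Phi_R$.

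If $N=n$, this completes the definition. If $N>n$, fill the remaining entries with the signs of distinct pairs not yet used, in lexicographic order. There are enough pairs because $pN\le\binom n2$.

### Graphs with a clique

**Lemma 2.** *If $G$ has a clique $K$ of size $t\ge2$, then $\delta_t(\Phi_R)\ge t/\sqrt{3n}$ for some window $R$.*

*Proof.* As $R$ slides around the cycle, the integer $|K\cap R|$ changes by at most one at each step, and its average is $tp/n$. So some window contains exactly $a=\lceil tp/n\rceil$ vertices of $K$. As $p\le n/2$, it misses $b=t-a\ge\lfloor t/2\rfloor\ge t/3$ of them.

Let $u$ and $v$ be the indicator vectors of $K\cap R$ and $K\setminus R$, scaled to unit length. The $a\times b$ block of $B_R$ indexed by these sets consists of ones, so

$$\langle\Phi_Ru,\Phi_Rv\rangle=\sqrt{ab/p}\ \ge\ t/\sqrt{3n}.$$

Both $u+v$ and $u-v$ are $t$-sparse and have squared length $2$. Hence

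$$4\langle\Phi_Ru,\Phi_Rv\rangle=\|\Phi_R(u+v)\|^2-\|\Phi_R(u-v)\|^2\le4\,\delta_t(\Phi_R).\qquad\blacksquare$$

### Random graphs

**Lemma 3.** *Let $\Phi=(I_p\mid B/\sqrt p)$ be $p\times N$, where the entries of $B$ are independent uniform signs. For $1\le k\le N$ and $0<\delta\le1$,*

$$\Pr[\delta_k(\Phi)>\delta]\le2\,(3N)^{2k}\,e^{-p\delta^2/64}.$$

*Proof.* Write $Q(x)=\|\Phi x\|^2-\|x\|^2$, and let $\phi_1,\dots,\phi_N$ be the columns of $\Phi$.

*One vector.* Fix $x$ with $\|x\|\le1$. Put $z_j=\sum_{i\le j}x_i\phi_i$ and $D_j=\|z_j\|^2-\sum_{i\le j}x_i^2$. The columns have unit length and the first $p$ are orthogonal, so

$$D_p=0,\qquad D_j-D_{j-1}=2x_j\langle z_{j-1},\phi_j\rangle,\qquad D_N=Q(x).$$

Reveal the random columns in order, and let $D_j^*$ be the sequence $D_j$ frozen at the first time that $|D_j|>\delta/2$. If it has not frozen before step $j>p$, then $\|z_{j-1}\|^2\le2$. Since $\cosh s\le e^{s^2/2}$, for every real $\lambda$ we then have

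$$\mathbb E\bigl[e^{\lambda(D_j^*-D_{j-1}^*)}\bigm|\phi_1,\dots,\phi_{j-1}\bigr]=\prod_{i=1}^p\cosh\frac{2\lambda x_j(z_{j-1})_i}{\sqrt p}\le e^{4\lambda^2x_j^2/p}.$$

The same bound holds after freezing, when the increment is zero. Iterating gives $\mathbb E\,e^{\lambda D_N^*}\le e^{4\lambda^2/p}$. Markov's inequality with $\lambda=\pm p\delta/16$ now yields

$$\Pr\bigl[|Q(x)|>\delta/2\bigr]\le\Pr\bigl[|D_N^*|>\delta/2\bigr]\le2e^{-p\delta^2/64}.\tag{2}$$

*All vectors.* Let $Y$ be the set of $k$-sparse vectors of length at most $1$ whose coordinates are multiples of $1/(4k)$. Then $|Y|\le N^k(8k+1)^k\le(3N)^{2k}$.

Take a $k$-sparse unit vector $x$ with $|Q(x)|=\delta_k(\Phi)$. Rounding its coordinates toward zero gives $y\in Y$ with $\|x-y\|\le1/4$. On the support of $x$, the symmetric matrix $S$ of the form $Q$ has operator norm at most $\delta_k(\Phi)$. Therefore

$$|Q(x)-Q(y)|=|(x-y)^{\mathsf T}S(x+y)|\le\delta_k(\Phi)/2.$$

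So $\delta_k(\Phi)>\delta$ implies $|Q(y)|>\delta/2$ for some $y\in Y$. Summing (2) over $Y$ finishes the proof. $\blacksquare$

### Conclusion

Suppose that the algorithm excluded by Theorem 1 exists. Given $G$, pad each of the $n$ matrices $\Phi_R$ with zero rows to size $M\times N$, and run the algorithm on each. Answer "yes" if it rejects at least one of them, and "no" otherwise. This takes deterministic polynomial time, and the matrices are rational because $\sqrt p$ is an integer. The finitely many small $n$ are handled by exhaustive search.

If $G$ has a clique of size $t=\lceil n^{1/2-\epsilon}\rceil\le k$, then Lemma 2 gives a window with

$$\delta_k(\Phi_R)\ge\delta_t(\Phi_R)\ge n^{-\epsilon}/\sqrt3>n^{-\epsilon}/2.$$

So the answer is always "yes".

If $G\sim G(n,1/2)$, then each $B_R$ has independent uniform entries, since they come from distinct pairs. By Lemma 3 and a union bound over windows, the answer is "yes" with probability at most $2n(3N)^{2k}e^{-p\delta^2/64}$. This tends to zero, because $n\le N$ and (1) says that $k\log N=o(p\delta^2)$. (The same relation ensures $k\le N$ for large $n$.)

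This contradicts $H_\epsilon$. $\blacksquare$

## 3. The five theorems of Koiran and Zouzias

Each hardness theorem of [KZ] states that $\delta_k\le\delta$ cannot be distinguished from $\delta_k\ge n^{-\epsilon}/4$, for the parameters below. The numbering follows the arXiv version.

| Theorem | $M\times N$ | $k$ | $\delta$ | order of $kN/(\delta^2n^2)$ |
|---|---|---|---|---|
| 3 ($\epsilon=1/6$) | $n\times n$ | $n^{1/3}$ | $n^{-1/4}$ | $n^{-1/6}$ |
| 4 ($\epsilon=1/6$) | $n\times n$ | $n^{0.6}$ | $n^{-0.19}$ | $n^{-0.02}$ |
| 5 (Theorem A) | $n\times n$ | $k_\epsilon$ | $\eta_\epsilon$ | $n^{-\epsilon(1/2-\epsilon)}$ |
| 6 | $2n\times(n+n^{1+\epsilon_0})$ | $n^{1/2+\epsilon_0}$ | $\eta_\epsilon$ | $n^{(4\epsilon_0+5\epsilon-1)/2-\epsilon^2}$ |
| 7 | $2n\times100n$ | $k_\epsilon$ | $\eta_\epsilon$ | $n^{-\epsilon(1/2-\epsilon)}$ |

Their Theorem 6 asserts the existence of suitable constants $\epsilon_0,\epsilon>0$. We may take any positive rationals with $4\epsilon_0+5\epsilon\le1$, for example $\epsilon_0=\epsilon=1/9$.

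Every entry of the last column is then a negative power of $n$, so (1) holds. We also have $k\ge n^{1/2-\epsilon}$ in every row; for $k_\epsilon$ this follows from $1-\epsilon>1/2$. Finally, $\delta/n^{-\epsilon}$ is a negative power of $n$ in every row; for $\eta_\epsilon$ it equals $n^{-\epsilon(1-2\epsilon)/4}$. Theorem 1 therefore gives all five statements under $H_\epsilon$.

For inapproximability, choose a rational $\gamma>\epsilon$ with $\delta=o(n^{-\gamma})$. Comparing a constant-factor approximation of $\delta_k$ with $n^{-\gamma}$ would distinguish the two cases for all large $n$.

## 4. Comparison and credit

**Why the proof is simpler.** The Cholesky reduction prescribes the entire Gram matrix. It must then prove that this matrix is positive semidefinite and factor it, and the factor is generally irrational. These steps remain even if the cited eigenvalue theorems are replaced by covering arguments. Rectangular matrices also still need a second construction.

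Here we prescribe only one off-diagonal block of the Gram matrix, namely $B_R/\sqrt p$. The identity realizes this block with no computation and no positivity condition. The subtraction in Lemma 2 cancels the uncontrolled block $B_R^{\mathsf T}B_R/p$, so the lemma holds for every graph with a clique. The matrix is rectangular from the start, and the graph itself supplies any extra columns.

| | [KZ] | This paper |
|---|---|---|
| Building the matrix | positivity test and Cholesky factorization | copying signs |
| Probabilistic tools | [FK], [AKV], and the restricted isometry theorem for sign matrices | $\cosh s\le e^{s^2/2}$, Markov's inequality, union bound |
| Rectangular case | second reduction, using [BDFKK] or fresh randomness | same reduction |
| Hypotheses | $H_\epsilon$ and $H'_\epsilon$ | $H_\epsilon$ |

The price is $n$ calls to the hypothetical algorithm instead of one, which affects none of the statements. As in [KZ], both thresholds tend to zero, and nothing is claimed for constant thresholds.

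**Borrowed ideas.** Berthet and Rigollet [BR] and Wang, Berthet and Plan [WBP] use bipartite blocks of the adjacency matrix in randomized reductions. Without the identity, a planted clique contributes a signal of order $t^2/n$, as in [WBP]. Theorem A calls for the larger signal $t/\sqrt n$, which the identity provides.

The polarization step in Lemma 2 is standard [C]. Lemma 3 is also of a known kind: Laska, Davenport and Baraniuk [LDB] showed that a random matrix with an identity appended is a restricted isometry, in order to correct corrupted measurements. Our proof of it combines the Azuma–Hoeffding method with the covering argument of [BDDW]. I am not aware of an earlier use of these matrices in a hardness proof for restricted isometry.

## References

[AKV] N. Alon, M. Krivelevich, V. Vu. On the concentration of eigenvalues of random symmetric matrices. *Israel J. Math.* 131 (2002), 259–267.

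[BDDW] R. Baraniuk, M. Davenport, R. DeVore, M. Wakin. A simple proof of the restricted isometry property for random matrices. *Constr. Approx.* 28 (2008), 253–263.

[BDFKK] J. Bourgain, S. Dilworth, K. Ford, S. Konyagin, D. Kutzarova. Explicit constructions of RIP matrices and related problems. arXiv:1008.4535.

[BDMS] A. Bandeira, E. Dobriban, D. Mixon, W. Sawin. Certifying the restricted isometry property is hard. *IEEE Trans. Inform. Theory* 59 (2013), 3448–3450.

[BR] Q. Berthet, P. Rigollet. Computational lower bounds for sparse PCA. arXiv:1304.0828.

[C] E. Candès. The restricted isometry property and its implications for compressed sensing. *C. R. Math.* 346 (2008), 589–592.

[DKWB] Y. Ding, D. Kunisky, A. Wein, A. Bandeira. The average-case time complexity of certifying the restricted isometry property. arXiv:2005.11270.

[FK] Z. Füredi, J. Komlós. The eigenvalues of random symmetric matrices. *Combinatorica* 1 (1981), 233–241.

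[KZ] P. Koiran, A. Zouzias. Hidden cliques and the certification of the restricted isometry property. *IEEE Trans. Inform. Theory* 60 (2014), 4999–5006. arXiv:1211.0665.

[LDB] J. Laska, M. Davenport, R. Baraniuk. Exact signal recovery from sparsely corrupted measurements through the pursuit of justice. *Asilomar Conf. on Signals, Systems and Computers*, 2009.

[NW] A. Natarajan, Y. Wu. Computational complexity of certifying restricted isometry property. arXiv:1406.5791.

[THZ] R. Tang, Y. Han, A. R. Zhang. From reverse detection–estimation gaps to computational lower bounds for norm approximation. arXiv:2604.00966.

[TP] A. Tillmann, M. Pfetsch. The computational complexity of the restricted isometry property, the nullspace property, and related concepts in compressed sensing. arXiv:1205.2081.

[W] J. Weed. Approximately certifying the restricted isometry property is hard. arXiv:1704.00468.

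[WBP] T. Wang, Q. Berthet, Y. Plan. Average-case hardness of RIP certification. *NIPS* 2016, 3819–3827. arXiv:1605.09646.
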